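\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\enspace}
\makeatother
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\bf Minimax and admissible predictive densities under integrated $L_1$ loss}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Abstract}
\end{center}
{\small
This paper studies the estimation of the density $q(\|y-\theta\|^2)$ of $Y$ from $X\sim p(\|x-\theta\|^2)$, $\theta\in\R^d$, under integrated $L_1$ loss and smooth increasing functions of it. For $d\ge2$ and strictly decreasing $q$, Bhagwat \& Marchand (2022) showed that a slight expansion of scale improves on the plug-in density. We identify the best equivariant improvement and decide its admissibility. The minimum risk equivariant (MRE) density is a pointwise posterior quantile of the target density, and it is minimax. For all $d\ge1$ and all $p$, it strictly dominates every scale modification of the plug-in density, the optimal one included. For all $d\ge3$ and all $p$, it is itself inadmissible. For non-increasing $p$, locally Lipschitz $q$ and convex functions of the loss, it is admissible when $d=1$, and we give a necessary and sufficient integral test for admissibility when $d=2$. Thus, in normal and Cauchy models, the MRE density is admissible if and only if $d\le2$. In bivariate Student models with $\nu_X$ and $\nu_Y$ degrees of freedom, it is admissible if and only if $2\nu_X+\nu_Y\ge1$.
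}

\section{Introduction}

Let $X\sim p(\|x-\theta\|^2)$ and $Y\sim q(\|y-\theta\|^2)$ be independent given $\theta\in\R^d$, with known Lebesgue densities. A predictive density $\hat q(\cdot;X)$ for $Y$ is assessed through
\begin{equation}\label{loss}
L(\theta,\hat q)=\int_{\R^d}\big|q(\|y-\theta\|^2)-\hat q(y)\big|\,dy,\qquad
R(\theta,\hat q)=\E_\theta\,\gamma\big(L(\theta,\hat q(\cdot;X))\big),
\end{equation}
where $\gamma$ is increasing. Integrated $L_1$ loss is the case $\gamma(t)=t$. The usual benchmarks are the densities
\[
\hat q_c(y;X)=c^{-d}\,q\big(\|y-X\|^2/c^2\big),\qquad c>0,
\]
of which $\hat q_1$ is the plug-in density. They are equivariant, that is, of the form $g(y-X)$. An equivariant density with the smallest risk is called minimum risk equivariant (MRE).

\begin{remark}
For densities $f_1,f_2$, we shall often use the identities
\begin{equation}\label{overlap}
\int|f_1-f_2|\;=\;2\int(f_1-f_2)_+\;=\;2-2\int\min(f_1,f_2).
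\end{equation}
\end{remark}

For Kullback-Leibler loss and normal models, the theory is well developed. The MRE density is a scale expansion of $\hat q_1$ (Aitchison, 1975). It is minimax, admissible for $d\le2$, and inadmissible for $d\ge3$ (Komaki, 2001; George et al., 2006; Brown et al., 2008). For the same loss, Takanashi \& McAlinn (2026) relate admissibility in infinitely divisible models to the recurrence of a Markov process.

For $L_1$ loss, the available results concern the deficiency of $\hat q_1$. Kubokawa et al.\ (2017) improved on it by shrinking its location when $d\ge4$, and by expanding its scale when $d=1$ and the density of $Y$ is log-concave. The main theorem of Bhagwat \& Marchand (2022) treats $d\ge2$, any $p$, and absolutely continuous and strictly decreasing $q$. It asserts that $\hat q_c$ dominates $\hat q_1$ for $c$ in some interval $(1,c_0)$, and that there is an optimal $\hat q_{c^*}$. They determine an MRE density only in a univariate uniform model, and describe the general problem as elusive. Three questions remain: {\bf (i)} what is the MRE density; {\bf (ii)} can a scale expansion, such as $\hat q_{c^*}$, be admissible; and {\bf (iii)} when is the MRE density admissible?

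We answer {\bf (i)} and {\bf (ii)} for all $d\ge1$, all $p$, and smooth $\gamma$. Under $L_1$ loss, the answer to {\bf (i)} is
\[
\hat q_{mre}(y;X)=q\big(\rho(y-X)^2\big),\qquad \PP_\theta\big(\|u+X-\theta\|\le\rho(u)\big)=\alpha,
\]
with one level $\alpha$, chosen to make the total mass equal to one. The answer to {\bf (ii)} is no, since $\hat q_{mre}$ strictly dominates every $\hat q_c$. As for {\bf (iii)}, $\hat q_{mre}$ is inadmissible for $d\ge3$ and all $p$. For $d\le2$, we give a complete answer when $p$ is non-increasing, $q$ is locally Lipschitz and $\gamma$ is convex. Admissibility then always holds for $d=1$. For $d=2$, it holds if $\E_\theta\|X-\theta\|^{1/2}<\infty$ or $\E_\theta\|Y-\theta\|<\infty$, but it can fail for heavier tails, and an integral test gives the exact boundary.

{\bf Section 2} derives Bayesian predictive densities under $L_1$ loss. {\bf Section 3} contains the main findings: the MRE density and its dominance over all $\hat q_c$ in {\bf Section 3.1}, inadmissibility for $d\ge3$ in {\bf Section 3.2}, and the cases $d=1,2$ in {\bf Section 3.3}. Examples and concluding remarks follow in {\bf Sections 4 and 5}. Two technical lemmas are proved in the Appendix.

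\section{Bayesian predictive densities as posterior quantiles}

In this section, $q_\theta$ is any jointly measurable family of densities on $\R^d$, and $\PP$ and $\E$ refer to the posterior distribution of $\theta$. Bhagwat \& Marchand (2022) observed that the pointwise posterior median of $q_\theta(y)$ is a Bayes solution whenever it integrates to one. In general, the median must be replaced by another quantile. The argument is the Neyman-Pearson, or bathtub, principle. Its finite-dimensional analogue is the quantile rule for allocating a fixed capital (e.g., Dhaene et al., 2012).

We write $|A|$ for the Lebesgue measure of a set $A$. For $y\in\R^d$, $\lambda>0$ and $0<\beta<1$, set
\[
S(y,\lambda)=\PP\big(q_\theta(y)>\lambda\big),\qquad M(\beta)=\big|\{(y,\lambda):S(y,\lambda)>\beta\}\big|.
\]

\begin{theorem}\label{thmbayes}
Suppose that $q_\theta$ is not almost surely equal to one fixed density. Then there exists $\alpha\in(0,1)$ such that the densities $g$ minimizing $\E\int|q_\theta-g|$ are exactly those with
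\begin{equation}\label{quantile}
\PP\big(q_\theta(y)>g(y)\big)\le\alpha\le\PP\big(q_\theta(y)\ge g(y)\big)\quad\text{for almost all }y.
\end{equation}
Such densities exist, and the minimum equals $\int_0^1|M(\beta)-1|\,d\beta$.
\end{theorem}

\noindent{\bf Proof.} The function $M$ is non-increasing and right-continuous, and $\int_0^1M=\iint S=1$. It is not constant, for otherwise $S\in\{0,1\}$ almost everywhere and $q_\theta$ is degenerate. Hence $M(\alpha)\le1\le M(\alpha-)$ for some $\alpha\in(0,1)$. Put
\[
g^-(y)=|\{\lambda:S(y,\lambda)>\alpha\}|,\qquad g^+(y)=|\{\lambda:S(y,\lambda)\ge\alpha\}|.
\]
Condition (\ref{quantile}) says that $g^-\le g\le g^+$ almost everywhere. The integrals of $g^-$ and $g^+$ are $M(\alpha)$ and $M(\alpha-)$, so some convex combination $g_0$ of the two is a density.

By (\ref{overlap}), every density $g$ satisfies $\frac12\E\int|q_\theta-g|=1-\iint_{\lambda<g(y)}S$. The function $\sigma=\I\{\lambda<g_0(y)\}-\I\{\lambda<g(y)\}$ has integral zero, and $\sigma\,(S-\alpha)\ge0$. Therefore
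\begin{equation}\label{bathtub}
\frac12\,\E\int|q_\theta-g|-\frac12\,\E\int|q_\theta-g_0|=\iint\sigma\,(S-\alpha)=\iint|\sigma|\,|S-\alpha|.
\end{equation}
This is non-negative, and it vanishes exactly when $g^-\le g\le g^+$ almost everywhere. Finally, $\iint_{\lambda<g_0(y)}S=\int_0^1\min(1,M)$, and $2-2\int_0^1\min(1,M)=\int_0^1|M-1|$. \qed

\begin{remark}
Nogales (2021) states that the posterior mean of $q_\theta$ is Bayes for the loss $L^2$. This does not hold in general. Take three densities with disjoint supports and posterior weights $(\frac12,\frac14,\frac14)$. The posterior mean has expected loss $13/8$, while the mixture with weights $(\frac35,\frac15,\frac15)$ has expected loss $8/5$. Theorem \ref{thmmre} gives the form of the MRE density for this loss.
\end{remark}

\section{Risk analysis, dominance and admissibility findings}

We return to the spherically symmetric model and assume throughout this section that:
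\begin{enumerate}
\item[{\bf (Q)}] $q$ is strictly decreasing and locally absolutely continuous on $(0,\infty)$;
\item[{\bf (G)}] $\gamma$ is $C^1$ on $[0,2]$, and is $C^2$ with $\gamma'>0$ on $(0,2]$.
\end{enumerate}
Set $Z=X-\theta$, $\psi(r)=q(r^2)$, $f(u)=\psi(\|u\|)$, $f_c(u)=c^{-d}f(u/c)$ and $\mu(dr)=|\psi'(r)|\,dr$. Then
\begin{equation}\label{layer}
f(u)=\int_0^\infty\I\{\|u\|<r\}\,\mu(dr),\qquad\text{and hence}\qquad\int_0^\infty r^d\,\mu(dr)<\infty.
\end{equation}
For a density $g$, put $L_g(z)=\int|g(u)-f(u+z)|\,du$. Any predictive density can be written as $\hat q(y;x)=g_x(y-x)$, and then $R(\theta,\hat q)=\E\,\gamma(L_{g_{\theta+Z}}(Z))$. An equivariant density has the constant risk $R(g)=\E\,\gamma(L_g(Z))$, and we let $R^*=\inf_gR(g)$. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the model, on $\gamma$, and on the MRE density under study.

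\subsection{Dominating every scale expansion}

\begin{theorem}\label{thmmre}
Let $d\ge1$ and let $p$ be arbitrary.
\begin{enumerate}
\item[{\bf (a)}] An MRE density exists, and every MRE density $\hat q_{mre}(y;X)=g_*(y-X)$ is minimax.
\item[{\bf (b)}] Under $\tP$, let $Z$ have density proportional to $\gamma'(L_{g_*}(z))\,p(\|z\|^2)$. There exists $\alpha\in(0,1)$ such that, for almost all $u$,
\begin{equation}\label{mre}
g_*(u)=q\big(\rho(u)^2\big),\qquad\text{where}\quad\tP\big(\|u+Z\|\le\rho(u)\big)=\alpha.
\end{equation}
For $L_1$ loss, $\tP=\PP$, and every density of this form is MRE.
\item[{\bf (c)}] $R(\theta,\hat q_{mre})<R(\theta,\hat q_c)$ for all $\theta\in\R^d$ and all $c>0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} {\bf (A)} Let $R(g_n)\to R^*$. Along a subsequence, the functions $\I\{\lambda<g_n(u)\}$ converge weak$^*$ in $L^\infty(\R^d\times(0,\infty))$ to some $h$ with $0\le h\le1$ and $\iint h\le1$. Take a density $g_*\ge\int h(\cdot,\lambda)\,d\lambda$. For every $z$,
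\[
\int\min\big(g_n(u),f(u+z)\big)\,du\;\to\;\iint h(u,\lambda)\,\I\{\lambda<f(u+z)\}\;\le\;\int\min\big(g_*(u),f(u+z)\big)\,du.
\]
Thus $L_{g_*}\le\lim L_{g_n}$, and $R(g_*)=R^*$ by bounded convergence.

Minimaxity follows from the usual argument for location problems (Kiefer, 1957). For any prior density $\pi$ and any $\hat q$,
\[
\int R(\theta,\hat q)\,\pi(\theta)\,d\theta=\int\E\big[\pi(x-Z)\,\gamma(L_{g_x}(Z))\big]dx\;\ge\;R^*-\|\gamma\|_\infty\,\E\int|\pi(x-Z)-\pi(x)|\,dx.
\]
The last term tends to zero when $\pi$ is the $N_d(0,nI_d)$ density and $n\to\infty$.

{\bf (B)} Write $L_*=L_{g_*}$. As $L_*$ vanishes at one point at most, $\tP$ is well defined. For any density $g$ and $0<\epsilon<1$, convexity of $g\mapsto L_g$ gives
\[
R^*\le R\big((1-\epsilon)g_*+\epsilon g\big)\le\E\,\gamma\big(L_*(Z)+\epsilon\{L_g(Z)-L_*(Z)\}\big).
\]
Letting $\epsilon\to0$, we find $\tE L_g(Z)\ge\tE L_*(Z)$. Theorem \ref{thmbayes} therefore applies to the random density $f(\cdot+Z)$ under $\tP$. Since $\psi$ is continuous and strictly decreasing, and $\|u+Z\|$ has no atoms, (\ref{quantile}) becomes (\ref{mre}). For $L_1$ loss, the converse follows from (\ref{bathtub}).

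{\bf (C)} It suffices to show that $g_*\ne f_c$. Choose $r_0>0$ and $K$ with $\sup_u\tP(\|u+Z\|\le r_0)<\alpha$ and $\tP(\|Z\|>K)<\min(\alpha,1-\alpha)$. Then
\begin{equation}\label{rhobounds}
\rho(u)\ge r_0\qquad\text{and}\qquad\big|\rho(u)-\|u\|\big|\le K.
\end{equation}
The first bound gives $g_*\le\psi(r_0)<\psi(0+)$, which rules out $c\le1$. Suppose that $g_*=f_c$ with $c>1$. The second bound and continuity give $\psi(ct-K)\ge c^{-d}\psi(t)$ whenever $ct>K$. With $t_0=K/(c-1)$, we have $c(t_0+c^k)-K=t_0+c^{k+1}$, so induction yields
\[
\psi(t_0+c^k)\ge c^{-dk}\,\psi(t_0+1),\qquad k\ge0.
\]
This is impossible, because $\psi>0$, while monotonicity and integrability force $t^d\psi(t)\to0$. \qed

\begin{remark}\label{remgamma}
Under {\bf (G)}, the local conclusion of Bhagwat \& Marchand (2022) also holds for $d=1$, without log-concavity. Indeed, $c\mapsto f_c$ is differentiable in $L_1$ by (\ref{layer}), and $\{u:f(u+z)>f(u)\}$ is a half-space for $z\ne0$. So the derivative of $L_{f_c}(z)$ at $c=1$ is $-\|z\|\,\bar f(\|z\|/2)<0$, where $\bar f$ is a univariate marginal of $f$, and dominated convergence applies.

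They state their result for all strictly increasing and absolutely continuous $\gamma$, but some condition like {\bf (G)} is needed. Take $\gamma(t)=\sqrt t$, $Y\sim N_d(\theta,I_d)$, $\PP(\|Z\|\le t)=t^{1/4}$ on $[0,1]$, and $c=1+\epsilon$ with small $\epsilon>0$. Comparing the masses of the above half-space gives $L_{f_c}\ge L_f/c$, so that $\sqrt{L_{f_c}}\ge\sqrt{L_f}-\epsilon$. Also, $L_f(z)\le\|z\|$ and $L_{f_c}(0)\ge4k\epsilon$ for some $k>0$. Hence $L_{f_c}(z)\ge3k\epsilon$ and $L_f(z)\le k\epsilon$ when $\|z\|\le k\epsilon$. It follows that $R(f_c)-R(f)\ge(\sqrt3-1)(k\epsilon)^{3/4}-\epsilon>0$, so small expansions increase the risk.
\end{remark}

From now on, fix an MRE $g_*$, put $\Delta_g=L_g-L_*$, and rescale $\gamma$ so that $w=\gamma'(L_*)$ has $\E w(Z)=1$. By (\ref{rhobounds}), $g_*$ is not a translate of $f$. Thus $L_*$ is positive. It is also continuous and tends to $2$ at infinity, so it is bounded away from zero. Consequently, $w=d\tP/d\PP$ lies between two positive constants, and
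\begin{equation}\label{taylor}
\gamma(L_g)-\gamma(L_*)\le w\,\Delta_g+C\Delta_g^2\qquad\text{for every density }g.
\end{equation}

\subsection{Dominating the MRE density for $d\ge3$}

We adapt the approach of Stein (1956) and Brown (1966), which uses the vector field $x/(b^2+\|x\|^2)$ and a Taylor expansion. Rather than shifting $g_*$, we modify it on a bounded set. This avoids moment and smoothness conditions on $p$. Let $\B(u,r)=\{z:\|u+z\|<r\}$, and fix $s_0$ with $\tP(\|Z\|<s_0)>\alpha$.

\begin{lemma}\label{lemballs}
Let $d\ge2$, $\|u\|>s_0$ and $\tP(\B(u,r))=\alpha$. If $\tP\big(\B(u,r)\,\triangle\,\B(u',r')\big)=0$, then $(u',r')=(u,r)$.
\end{lemma}

\noindent{\bf Proof.} Put $s=\|u\|$. The set of $t\in(|r-s|,r+s)$ with $p(t^2)>0$ has positive measure. Otherwise, $\tP(\B(u,r))$ would be $0$ if $r\le s$, and $\tP(\|Z\|<r+s)>\alpha$ if $r>s$. For almost all such $t$, the two balls meet the sphere $\|z\|=t$ in the same set, up to surface measure zero. The first intersection is the proper cap $\{2u^\top z<r^2-s^2-t^2\}$. Hence $u'=ku$ with $k>0$, and $r'^2-\|u'\|^2-t^2=k(r^2-s^2-t^2)$. Two values of $t$ give $k=1$ and $r'=r$. \qed

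\begin{theorem}\label{thmstein}
Let $d\ge3$ and let $p$ be arbitrary. Then every equivariant density is inadmissible. Moreover, for each MRE $g_*$, there is a bounded $\phi:\R^d\to\R^d$, with bounded support and $\int\phi=0$, such that
\begin{equation}\label{js}
\hat q(y;X)=g_*(y-X)+\frac{a\,X^\top\phi(y-X)}{b^2+\|X\|^2}
\end{equation}
is a density with $R(\theta,\hat q)<R^*$ for all $\theta$, whenever $a>0$ is small enough and $b$ is large enough.
\end{theorem}

\noindent{\bf Proof.} An equivariant density that is not MRE is dominated by $g_*$, so it suffices to prove the second assertion. Part {\bf (A)} selects the support of $\phi$, part {\bf (B)} constructs $\phi$, and part {\bf (C)} bounds the risk.

{\bf (A)} We show that there is a bounded set $U\subset\{\|u\|>s_0\}$ with $|U|>0$ and
\begin{equation}\label{smallball}
\tP\big(|f(u+Z)-g_*(u)|\le\tau\big)\le C\tau\qquad\text{for all }u\in U,\ \tau>0.
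\end{equation}
For $\|u\|>s_0$, Lemma \ref{lemballs} shows that the quantile $\rho(u)$ is unique, and we may take $g_*=\psi(\rho)$ everywhere on this region. By the triangle inequality, $\rho$ is $1$-Lipschitz there.

Fix a ray $\{se:s>s_0\}$, with $\|e\|=1$. The balls $\B(se,s)$ are nested, so Lemma \ref{lemballs} shows that $\rho(se)=s$ for at most one $s$. By {\bf (Q)}, the set of $r$ at which $\psi'(r)$ exists and is negative has positive measure in every interval. Since $s\mapsto\rho(se)$ is Lipschitz and unbounded, the preimage of this set has positive measure. Using polar coordinates, we conclude that
\[
U_0=\big\{u:\ \|u\|>s_0,\ \ \psi'(\rho(u))<0,\ \ \rho(u)\ne\|u\|\big\}
\]
has positive measure.

For fixed $u\in U_0$ and small $\tau$, the event in (\ref{smallball}) confines $\|u+Z\|$ to an interval around $\rho(u)$ whose length is of order $\tau$. It also forces $\|Z\|\ge|\rho(u)-\|u\||/2$. Under $\PP$, given $\|Z\|=t$, we have $\|u+Z\|^2=\|u\|^2+t^2+2t\|u\|V$, where $V$ has density proportional to $(1-v^2)^{(d-3)/2}$ on $(-1,1)$. This density is bounded for $d\ge3$. As $w$ is bounded, (\ref{smallball}) holds with a finite constant depending on $u$. Take for $U$ a bounded subset of $U_0$, of positive measure, on which this constant is bounded.

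{\bf (B)} For $u\in U$, put $\B_u=\B(u,\rho(u))$ and $\kappa(u)=\tE[Z\,\I\{Z\in\B_u\}]$, which is bounded on $U$. For distinct $u,u'\in U$, the affine function
\[
\Lambda(z)=\big\{\|z+u'\|^2-\rho(u')^2\big\}-\big\{\|z+u\|^2-\rho(u)^2\big\}
\]
is positive on $\B_u\setminus\B_{u'}$ and negative on $\B_{u'}\setminus\B_u$. Both balls have probability $\alpha$, so Lemma \ref{lemballs} gives
\[
2(u'-u)^\top\{\kappa(u)-\kappa(u')\}=\tE\big[\Lambda(Z)\,(\I_{\B_u}-\I_{\B_{u'}})(Z)\big]>0.
\]
Thus, for $v\ne0$, the function $v^\top\kappa$ is injective along each line parallel to $v$. By Fubini's theorem, it is not almost everywhere constant on $U$. With $\bar\kappa$ the average of $\kappa$ over $U$, the matrix $\Sigma=\int_U(\kappa-\bar\kappa)(\kappa-\bar\kappa)^\top$ is therefore invertible. Define
\[
\phi=\tfrac12\,\Sigma^{-1}(\kappa-\bar\kappa)\,\I_U,\qquad\ell(z)=2\int_U\phi(u)\,\I\{z\in\B_u\}\,du.
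\]
Then $\int\phi=0$, $\ell$ is bounded, and
\begin{equation}\label{ellmoments}
\tE\,\ell(Z)=2\alpha\int\phi=0,\qquad\tE\big[\ell(Z)Z^\top\big]=2\int_U\phi\,\kappa^\top=I_d.
\end{equation}

{\bf (C)} Since $\inf_Ug_*>0$, the function $g=g_*+t^\top\phi$ is a density for small $t\in\R^d$. The elementary inequality $(x-h)_+-x_+\le-h\,\I\{x>0\}+|h|\,\I\{|x|\le|h|\}$ and (\ref{overlap}) give
\[
\Delta_g(z)\le-t^\top\ell(z)+C\|t\|\,\big|\{u\in U:|f(u+z)-g_*(u)|\le C\|t\|\}\big|,\qquad|\Delta_g(z)|\le C\|t\|.
\]
Both $\Delta_g$ and $\ell$ vanish outside a fixed ball $\|z\|\le K_1$, because $f(u+z)<\frac12\inf_Ug_*$ for $u\in U$ and large $\|z\|$.

Take $t(x)=ax/(b^2+\|x\|^2)$, with $a\le1$ and $b$ large, and put $\xi^2=b^2+\|\theta\|^2$. For $\|z\|\le K_1$, we have $\|t(\theta+z)\|\le Ca/\xi$ and $t(\theta+z)=t(\theta)+t'(\theta)z+O(a\xi^{-3})$. By (\ref{taylor}), (\ref{smallball}) and (\ref{ellmoments}),
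\[
R(\theta,\hat q)-R^*\le-\dv t(\theta)+\frac{Ca}{\xi^3}+\frac{Ca^2}{\xi^2}\le\frac a{\xi^2}\Big\{-(d-2)+\frac Cb+Ca\Big\}.
\]
This is negative for small $a$ and large $b$. \qed

\subsection{Admissibility for $d=1,2$}

In this subsection, we assume in addition that:
\begin{enumerate}
\item[{\bf (H)}] $p$ is non-increasing, $q$ is locally Lipschitz on $(0,\infty)$, and $\gamma$ is convex.
\end{enumerate}
The support of $\|u+Z\|$ is then an interval, so its quantiles are unique. By convexity of $\gamma$ and Theorem \ref{thmbayes},
\begin{equation}\label{convex}
\gamma(L_g)-\gamma(L_*)\ge w\,\Delta_g,\qquad\text{and}\qquad\tE\Delta_g(Z)>0\ \text{ unless }g=g_*\text{ a.e.}
\end{equation}
Hence the MRE density is unique. It is therefore radial, and so are $w$ and $\rho$. Define
\[
H(u,r)=\tP(\|u+Z\|\le r),\qquad m(r)=\E\big[\|Z\|\,\I\{\|Z\|\le r\}\big].
\]
We have $0<m(r)\le r$, and $m(r)/r\to0$ as $r\to\infty$. Monotonicity of $p$ also gives
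\begin{equation}\label{doubling}
r^{d+1}p(r^2)\lesssim m(r),\qquad m(kr)\le k^{d+1}m(r)\quad(k\ge1).
\end{equation}
We need four intermediate results. The first and the last are proved in the Appendix.

\begin{lemma}\label{lemrho}
There exist $\eta\in(0,1)$, $r_0>0$, $r_1\ge1$ and $K$ such that:
\begin{enumerate}
\item[{\bf (i)}] if $|H(u,r)-\alpha|\le\eta$, then $r\ge r_0$, $|r-\|u\||\le K$, and $|r-\rho(u)|\le K\,|H(u,r)-\alpha|$;
\item[{\bf (ii)}] if $\|u'\|\ge\|u\|\ge r_1$, then $\rho(u')-\rho(u)\ge(\|u'\|-\|u\|)/2$.
\end{enumerate}
\end{lemma}

The next lemma shows that $g_*$ stays optimal, up to second order, when $\tP$ is perturbed.

\begin{lemma}\label{lemstable}
Let $k$ be a real function such that $\tE|k(Z)|\le\zeta\le\eta$ and $\tE[|k(Z)|\,\I\{\|Z\|\le t\}]\le\delta\,m(t)$ for all $t>0$. Then every density $g$ satisfies
\[
\tE\big[(1+k(Z))\,\Delta_g(Z)\big]\ge-C\int_1^\infty\min\{\zeta,\delta\,m(r)\}^2\,r^{d-1}\,\mu(dr).
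\]
\end{lemma}

\noindent{\bf Proof.} Put $\sigma=\I\{\lambda<g_*(u)\}-\I\{\lambda<g(u)\}$ and $S=\tP(f(u+Z)>\lambda)$. As in (\ref{bathtub}),
\[
\tfrac12\,\tE[(1+k)\Delta_g]=\iint\Big(|\sigma|\,|S-\alpha|+\sigma\,\tE\big[k(Z)\,\I\{f(u+Z)>\lambda\}\big]\Big)du\,d\lambda.
\]
Levels $\lambda\ge\psi(0+)$ make a non-negative contribution. For the others, substitute $\lambda=\psi(r)$. This gives the lower bound
\[
-\iint\big(e(u,r)-|H(u,r)-\alpha|\big)_+\,du\,\mu(dr),\qquad e(u,r)=\tE\big[|k(Z)|\,\I\{\|u+Z\|\le r\}\big].
\]
Where the integrand is positive, Lemma \ref{lemrho}{\bf (i)} applies. There we have $r\ge r_0$, $e(u,r)\le e_r:=\min\{\zeta,\delta\,m(2r+K)\}$, and $|\rho(u)-r|\le Ke_r$. The double integral is thus at most
\[
\int_{r_0}^\infty e_r\,\big|\{u:|\rho(u)-r|\le Ke_r\}\big|\,\mu(dr).
\]
For $r\ge r_3:=r_1+2K$, Lemma \ref{lemrho} shows that this set of $u$ is a shell of width at most $4Ke_r$ and radius at most $r+2K$. Its measure is $O(e_rr^{d-1})$. For $r_0\le r\le r_3$, use $e_r\le e_{r_3}$ and integrate in $r$ first. Only a bounded set of $u$ contributes, and $\psi'$ is bounded on $[r_0,r_3]$, so this range contributes $O(e_{r_3}^2)$. The result now follows from (\ref{doubling}) and $\mu([1,2])>0$. \qed

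\medskip
We next construct priors adapted to the tails of $Z$, however heavy these may be.

\begin{lemma}\label{lemprior}
There exist functions $\pi_n$, for real $n\ge1$, and numbers $\zeta_n\to0$, such that
\[
(1+\|x\|/n)^{-d-1}\le\pi_n(x)\lesssim(1+\|x\|/n)^{-d},\qquad\int\pi_n\lesssim n^d,
\]
and such that $k_{n,x}(z)=\pi_n(x-z)/\pi_n(x)-1$ satisfies, for all $x$ and $t>0$,
\[
\tE|k_{n,x}(Z)|\lesssim\zeta_n,\qquad\tE\big[|k_{n,x}(Z)|\,\I\{\|Z\|\le t\}\big]\lesssim m(t)/n.
\]
\end{lemma}

\noindent{\bf Proof.} As $w$ is bounded, we may work with $\E$ in place of $\tE$. Let $\pi_n^0(x)=(1+\|x\|/n)^{-d-1}$. We first claim that
\begin{equation}\label{pi0}
\E\big[|\pi_n^0(x-Z)-\pi_n^0(x)|\,\I\{\|Z\|\le t\}\big]\lesssim\pi_n^0(x)\,m(t)/n.
\end{equation}
Put $T=(n+\|x\|)/2$. For $\|z\|\le T$, the difference is $O(\pi_n^0(x)\|z\|/n)$. If $t>T$, the range $T<\|z\|\le t$ contributes at most $\pi_n^0(x)\,m(t)/T+p(T^2)\int\pi_n^0$. By (\ref{doubling}),
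\[
p(T^2)\int\pi_n^0\lesssim p(T^2)\,n^d=p(T^2)(2T)^{d+1}\pi_n^0(x)/n\lesssim\pi_n^0(x)\,m(t)/n,
\]
which proves the claim.

Let $p_n(z)=p(\max(\|z\|,n)^2)$ and $\beta_n=\int p_n$, so that $\beta_n\to0$. Put $\nu_n=p_n/(2\beta_n)$, with $\nu_n=0$ if $\beta_n=0$, and define
\[
\pi_n=\sum_{j\ge0}\nu_n^{*j}*\pi_n^0.
\]
Then $\pi_n^0\le\pi_n\le2$ and $\int\pi_n\lesssim n^d$. Convolutions of radial non-increasing functions are radial and non-increasing (Anderson, 1955). Hence $\pi_n(x)\|x\|^d\lesssim\int\pi_n$, which gives the upper bound on $\pi_n$. Inequality (\ref{pi0}) is preserved by convolution with a positive measure, so it holds for $\pi_n$. Finally, $p_n*\pi_n\le2\beta_n\pi_n$, and therefore
\[
\E\big[|k_{n,x}(Z)|\,\I\{\|Z\|>n\}\big]\le2\beta_n+\PP(\|Z\|>n)\le3\beta_n.
\]
We may take $\zeta_n=\beta_n+m(n)/n$. \qed

\medskip
The last lemma describes the effect of moving a level set of $g_*$ in the plane. Put
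\[
E_r=\{u:\rho(u)<r\},\qquad W_r(z)=\big|E_r\,\triangle\,\{u:\|u+z\|<r\}\big|.
\]

\begin{lemma}\label{lemdiscs}
Let $d=2$. There exist $r_2\ge1$ and $\tau_0\in(0,1)$ such that, for $r\ge r_2$:
\begin{enumerate}
\item[{\bf (i)}] $E_r$ is a centered disc of radius at most $r+K$, $W_r$ is $C^1$ with $\|\nabla W_r\|\le4r$, and $\nabla W_r(z)=0$ for $\|z\|\ge2r+K$;
\item[{\bf (ii)}] $\tE\nabla W_r(Z)=0$ and $\tE[\nabla W_r(Z)Z^\top]=j_rI_2$, where $r\,m(r)\lesssim j_r\lesssim r^2$;
\item[{\bf (iii)}] $\tE\sup_{\|h\|\le\tau}|W_r(Z+h)-W_r(Z)-h^\top\nabla W_r(Z)|\lesssim r\tau^2$ for $\tau\le\tau_0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thmadm}
Assume {\bf (Q)}, {\bf (G)} and {\bf (H)}. For $d=1$, the MRE density is admissible. For $d=2$, it is admissible if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{t\,J(t)}=\infty,\qquad\text{where}\quad J(t)=1+\int_1^tm(r)^2\,r\,|\psi'(r)|\,dr.
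\end{equation}
\end{theorem}

\noindent{\bf Proof.} Parts {\bf (A)} and {\bf (B)} establish admissibility, using the method of Blyth (1951) and a differential inequality of the kind used by Karlin (1958). Part {\bf (C)} constructs a dominating density when (\ref{test}) fails. Its shrinkage factor solves a Riccati equation, as in the theory that grew out of Brown (1971).

{\bf (A)} Suppose that $\hat q(y;x)=g_x(y-x)$ has $R(\theta,\hat q)\le R^*$ for all $\theta$. Put $D(x)=\tE\Delta_{g_x}(Z)\in[0,2]$. By (\ref{convex}), it suffices to show that $D=0$ almost everywhere, since $\hat q$ then has the same risk as $\hat q_{mre}$.

Again by (\ref{convex}), $\tE\Delta_{g_{\theta+Z}}(Z)\le0$ for all $\theta$. Integrating against $\pi_n$ gives
\[
\int\pi_n(x)\Big\{D(x)+\tE\big[k_{n,x}(Z)\,\Delta_{g_x}(Z)\big]\Big\}dx\le0.
\]
Let $n$ be large and $\omega\ge1/2$. Lemmas \ref{lemstable} and \ref{lemprior}, applied to $k=k_{n,x}/\omega$, yield
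\[
\tE[k_{n,x}\Delta_{g_x}]\ge-\omega D(x)-\frac{C\epsilon_n^2}{\omega},\qquad\epsilon_n^2=\int_1^\infty\min\Big\{\zeta_n,\frac{m(r)}n\Big\}^2r^{d-1}\mu(dr).
\]
Hence, for every bounded measurable function $\omega(x)\ge1/2$,
\begin{equation}\label{key}
\int\pi_nD\le\int\pi_n\Big(\omega D+\frac{C\epsilon_n^2}\omega\Big).
\end{equation}
Put $F(n)=\int_{\|x\|\le n}D$, and note that $F(n)\lesssim\int\pi_nD$. The choice $\omega=1/2$ gives $F(n)\lesssim n^d\epsilon_n^2$. By (\ref{layer}) and $m(r)\le r$, we have $\epsilon_n^2\lesssim\zeta_n/n$. For $d=1$, this gives $F(n)\to0$, so $D=0$ almost everywhere.

{\bf (B)} Let $d=2$, and suppose that $D$ is not almost everywhere zero. We show that (\ref{test}) fails. Splitting the integral for $\epsilon_n^2$ at $r=n^2$ and using (\ref{layer}), we get $n^2\epsilon_n^2\lesssim J(n^2)$. So, for large $n$, we have both $F(n)\lesssim n$ and $F(n)\lesssim J(n^2)$. Define
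\[
G(n)=\int\frac{D(x)}{(1+\|x\|/n)^2}\,dx,\qquad\text{so that}\qquad nG'(n)=2\int\frac{\|x\|/n}{(1+\|x\|/n)^3}\,D(x)\,dx>0.
\]
The two bounds on $F$, with a dyadic decomposition of $\{\|x\|>n^2\}$, give
\begin{equation}\label{Gbound}
\tfrac12\,nG'(n)\le G(n)\le F(n^2)+n^2\int_{\|x\|>n^2}\frac{D(x)}{\|x\|^2}\,dx\lesssim J(n^4).
\end{equation}
In (\ref{key}), take $\omega(x)=\frac12+\Lambda\|x\|/(n+\|x\|)$ with $\Lambda>0$. Lemma \ref{lemprior} gives
\[
\int\pi_n(x)\frac{\|x\|}{n+\|x\|}D(x)\,dx\lesssim nG'(n),\qquad\int\frac{\pi_n}\omega\le\frac1\Lambda\int\pi_n(x)\Big(1+\frac n{\|x\|}\Big)dx\lesssim\frac{n^2}\Lambda.
\]
Thus $F(n)\lesssim\Lambda\,nG'(n)+J(n^2)/\Lambda$, and the best $\Lambda$ gives $F(n)^2\lesssim J(n^2)\,nG'(n)$. Splitting the integral for $G$ at $\|x\|=n$ shows that $G(n)\le F(n)+nG'(n)$. Together with (\ref{Gbound}), this yields $G(n)^2\lesssim J(n^4)\,nG'(n)$. For large $n_0$, we conclude that
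\[
\int_{n_0}^\infty\frac{dn}{n\,J(n^4)}\lesssim\int_{n_0}^\infty\frac{G'(n)}{G(n)^2}\,dn\le\frac1{G(n_0)}<\infty.
\]
The substitution $t=n^4$ shows that (\ref{test}) fails.

{\bf (C)} Let $d=2$, and suppose that the integral in (\ref{test}) converges, so that $J(t)\to\infty$. We shall move each level set of $g_*$ by its own amount.

Let $h_r\in\R^2$ be measurable in $r$, with $\|h_r\|\le\tau_0$ and $h_r=0$ unless $r_2\le r\le T$, where $T\ge3K+2$. Then
\[
g^h=\int_0^\infty\I_{E_r+h_r}\,\mu(dr)
\]
is a density, and $g^0=g_*$. By (\ref{layer}) and the triangle inequality, $L_{g^h}(z)\le\int W_r(z+h_r)\,\mu(dr)$, with equality for $h=0$. Also, $|\Delta_{g^h}|\le\int|g^h-g_*|\lesssim\int r\|h_r\|\,\mu(dr)$. By the Cauchy-Schwarz inequality and (\ref{layer}), we obtain
\begin{equation}\label{shift}
\Delta_{g^h}(z)\le\int\{W_r(z+h_r)-W_r(z)\}\,\mu(dr),\qquad\Delta_{g^h}(z)^2\lesssim\int r\|h_r\|^2\,\mu(dr).
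\end{equation}
Moreover, $\Delta_{g^h}(z)=0$ for $\|z\|\ge3T$. Indeed, $g^h$ and $g_*$ differ only on $\|u\|\le T+K+1$. There, both are at least $\psi(T+2K+1)\ge f(u+z)$, so $\int(f(u+z)-g(u))_+\,du$ is the same for both.

Put $\varepsilon=1/10$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $s$, define
\[
N(s)=\int_{r_2}^\infty\chi(rs^{-\varepsilon})\,\frac{j_r^2}r\,\mu(dr),\qquad a(s)=\Big\{A\int_s^\infty\frac{dt}{t\,N(t)}\Big\}^{-1},
\]
where the constant $A$ is chosen below. By Lemma \ref{lemdiscs}{\bf (ii)} and (\ref{layer}), $J(s^\varepsilon)\lesssim N(s)\lesssim s^\varepsilon$ and $|N^{(i)}(s)|\lesssim s^{\varepsilon-i}$ for $i=1,2$. So the integral defining $a$ converges. For large $s$, we have $N\ge1$, $1\le a(s)\lesssim s^\varepsilon$, and $a'=Aa^2/(sN)$.

For large $b$, put $\xi(x)=(b^2+\|x\|^2)^{1/2}$ and
\[
v(x)=\frac{a(\xi(x))}{\xi(x)^2}\,x,\qquad h_r(x)=-\chi\big(r\,\xi(x)^{-\varepsilon}\big)\,\frac{j_r}r\,\frac{v(x)}{N(\xi(x))}\quad(r\ge r_2),
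\]
with $h_r=0$ for $r<r_2$. The above bounds show that, uniformly in $r$ and $b$, the derivatives of $h_r$ of order $i$ are
\begin{equation}\label{deriv}
O\big(\xi(x)^{(2+i)\varepsilon-1-i}\big),\qquad i=0,1,2.
\end{equation}
In particular, $\|h_r\|\le\tau_0$ for large $b$. Let $\hat q(y;x)=g^{h(x)}(y-x)$, for which $T=2\xi(x)^\varepsilon$.

Fix $\theta$, and write $\xi=\xi(\theta)$ and $\mathcal Z=\{\|z\|\le12\xi^\varepsilon\}$. For large $b$, we have $\|z\|\ge6\,\xi(\theta+z)^\varepsilon$ outside $\mathcal Z$, so the losses of $\hat q$ and $\hat q_{mre}$ agree there. On $\mathcal Z$, we have $\xi/2\le\xi(\theta+z)\le2\xi$, so only $r\le3\xi^\varepsilon$ matters. For such $r$, $\nabla W_r$ is supported in $\mathcal Z$. With $\bar h_r=\sup_{z\in\mathcal Z}\|h_r(\theta+z)\|$, inequalities (\ref{taylor}) and (\ref{shift}) and Lemma \ref{lemdiscs}{\bf (iii)} give
\[
R(\theta,\hat q)-R^*\le\int_{r_2}^{3\xi^\varepsilon}\Big\{\tE\big[h_r(\theta+Z)^\top\nabla W_r(Z)\big]+C_1\,r\,\bar h_r^2\Big\}\mu(dr),
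\]
where $C_1$ does not depend on $A$ or $b$. We choose $A=2C_1+1$. By (\ref{deriv}) and Lemma \ref{lemdiscs}{\bf (i)}--{\bf (ii)},
\[
\tE\big[h_r(\theta+Z)^\top\nabla W_r(Z)\big]=j_r\dv h_r(\theta)+O(r^3\xi^{4\varepsilon-3}),\qquad\bar h_r^2\le2\|h_r(\theta)\|^2+O(\xi^{8\varepsilon-4}).
\]
By construction, $\int j_rh_r\,\mu(dr)=-v$ and $\int r\|h_r\|^2\mu(dr)\le\|v\|^2/N$. Also, $\int_{r_2}^{3\xi^\varepsilon}r^3\mu(dr)\lesssim\xi^\varepsilon$. The equation for $a'$ gives $\dv v=A\|v\|^2/N+2ab^2/\xi^4$. Therefore
\begin{align*}
R(\theta,\hat q)-R^*&\le-\dv v(\theta)+2C_1\frac{\|v(\theta)\|^2}{N(\xi)}+C\xi^{5\varepsilon-3}\\
&=-\frac{a(\xi)^2\|\theta\|^2}{\xi^4N(\xi)}-\frac{2a(\xi)b^2}{\xi^4}+C\xi^{5\varepsilon-3}\;\le\;-\frac1{\xi^2N(\xi)}+C\xi^{5\varepsilon-3}.
\end{align*}
Since $N(\xi)\lesssim\xi^\varepsilon$, $6\varepsilon<1$ and $\xi\ge b$, this is negative for all $\theta$ when $b$ is large. \qed

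\begin{remark}\label{remmoments}
For $d=2$, test (\ref{test}) holds whenever $J$ is bounded. This is so if $\E\|Z\|^{1/2}<\infty$, by (\ref{layer}) and the bound $m(r)\le r^{1/2}\,\E\|Z\|^{1/2}$. It is also so if $\E_\theta\|Y-\theta\|<\infty$, because then $\int r^3\mu(dr)<\infty$. Under {\bf (H)} and either moment condition, Theorems \ref{thmstein} and \ref{thmadm} show that the MRE density is admissible if and only if $d\le2$.
\end{remark}

\section{Examples}

We take $\gamma(t)=t$ in the following three examples.

\begin{example}
Let $X\sim N_d(\theta,\sigma_X^2I_d)$ and $Y\sim N_d(\theta,\sigma_Y^2I_d)$. Denote by $Q_\beta(s)$ the $\beta$-quantile of the noncentral $\chi^2_d$ distribution with noncentrality $s$, and put
\[
g_\beta(u)=(2\pi\sigma_Y^2)^{-d/2}\exp\Big\{-\frac{\sigma_X^2}{2\sigma_Y^2}\,Q_\beta\Big(\frac{\|u\|^2}{\sigma_X^2}\Big)\Big\},\qquad M(\beta)=\int_{\R^d}g_\beta.
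\]
The equation $M(\alpha)=1$ has a unique root, and $\hat q_{mre}(y;X)=g_\alpha(y-X)$. The minimax risk is $\int_0^1|M(\beta)-1|\,d\beta$. In contrast with Kullback-Leibler loss, the MRE density is not normal, and it strictly dominates every $N_d(X,\sigma^2I_d)$ density. It is admissible for $d=1,2$, and is dominated by (\ref{js}) for $d\ge3$.
\end{example}

\begin{example}
Let $X$ and $Y$ be bivariate Student with $\nu_X$ and $\nu_Y$ degrees of freedom. If $\nu_X\ge1$, Remark \ref{remmoments} gives admissibility. If $\nu_X<1$, then $m(r)\asymp r^{1-\nu_X}$ and $|\psi'(r)|\asymp r^{-3-\nu_Y}$ for $r\ge1$. Hence
\[
J(t)\asymp1+\int_1^tr^{-2\nu_X-\nu_Y}\,dr.
\]
By Theorem \ref{thmadm}, the MRE density is admissible if and only if $2\nu_X+\nu_Y\ge1$. With a common $\nu$, the condition is $\nu\ge1/3$. So a Stein effect can occur in the plane, and neither of the moment orders $1/2$ and $1$ in Remark \ref{remmoments} can be lowered. The bivariate Cauchy model gives admissibility here, whereas Takanashi \& McAlinn (2026) obtain inadmissibility under Kullback-Leibler loss.
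\end{example}

\begin{example}
Let $Y$ be uniform on the unit ball centered at $\theta$, so that {\bf (Q)} fails. Bhagwat \& Marchand (2022) proved that $\hat q_1$ is best among the $\hat q_c$ for $d=1$ with non-increasing $p$, and for $d=3$ with $X$ uniform on the same ball. They gave numerical evidence for other cases with $d\le5$. In fact, for all $d\ge1$ and all non-increasing $p$, the plug-in density is MRE and minimax.

To see this, note that $S(u,\lambda)$ equals $\PP(\|u+Z\|\le1)$ for $\lambda<f(0)$, and is zero otherwise. This probability is non-increasing in $\|u\|$ (Anderson, 1955). With $\alpha$ its value at $\|u\|=1$, identity (\ref{bathtub}) holds for $g_0=f$, so $f$ is MRE. Minimaxity follows from part {\bf (A)} of the proof of Theorem \ref{thmmre}, which does not use {\bf (Q)}.
\end{example}

\section{Concluding remarks}

Scale expansion improves on the plug-in density under $L_1$ loss, but for strictly decreasing $q$ it never attains the minimax risk. The minimax benchmark is the quantile density (\ref{mre}). It is inadmissible in three or more dimensions for every $p$. Under {\bf (H)}, it is admissible in one dimension, and test (\ref{test}) decides the two-dimensional case.

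Two matters are left open. For $d\le2$, we have not classified admissibility outside {\bf (H)}, for instance when $p$ is not monotone or $\gamma$ is not convex. For $d\ge3$, the constants in (\ref{js}) are not explicit, and we make no claim about the size of the gain. It would be useful to know which shrinkage priors, used in Theorem \ref{thmbayes}, yield Bayesian densities that dominate $\hat q_{mre}$.

\section*{Appendix}

{\bf Proof of Lemma \ref{lemrho}.} {\bf (i)} Put $\eta=\frac12\min(\alpha,1-\alpha)$. Choose $r_0>0$ with $\sup_uH(u,r_0)<\eta$. Since $p$ is non-increasing, we can choose $K_2<K_3$ with $\tP(\|Z\|>K_2)<\eta$ and $p(K_3^2)>0$.

If $|H(u,r)-\alpha|\le\eta$, then $r\ge r_0$ and $|r-\|u\||\le K_2$. The sphere $\{z:\|u+z\|=r\}$ then contains a point with $\|z\|\le K_2$. So its intersection with $\{\|z\|\le K_3\}$ has surface measure bounded below (counting measure if $d=1$). The density of $\tP$ is also bounded below on that ball. Hence there exists $c_1>0$ such that
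\begin{equation}\label{shell}
\tP\big(r'<\|u+Z\|\le r'',\ \|Z\|\le K_3\big)\ge c_1(r''-r')
\end{equation}
whenever $r'<r''$ and both $H(u,r')$ and $H(u,r'')$ are within $\eta$ of $\alpha$. This proves {\bf (i)}, with $K=\max(K_2,1/c_1)$.

{\bf (ii)} Let $e$ be a unit vector, $s\ge2K_3$ and $r=\rho(se)$. For small $h>0$, compare the sets
\[
\B=\{z:\|z+se\|\le r\},\qquad\B'=\{z:\|z+(s+h)e\|\le r+h/2\}.
\]
If $\|z\|\le s/2$, the angle between $z+se$ and $e$ is at most $\pi/6$, so $\|z+(s+h)e\|\ge\|z+se\|+3h/4$. Thus $\B\setminus\B'$ contains $\{r-h/4<\|z+se\|\le r,\ \|z\|\le K_3\}$, and has probability at least $c_1h/4$ by (\ref{shell}). Similarly, $\B'\setminus\B$ is contained in $\{r<\|z+se\|\le r+3h/2,\ \|z\|>s/2\}$, and has probability $O(h\,s^{d-1}p(s^2/4))$.

Since $s^{d-1}p(s^2/4)\to0$, there exists $r_1$ such that $\tP(\B')<\alpha$ for $s\ge r_1$ and all small $h$. That is, $\rho((s+h)e)>\rho(se)+h/2$. As $\rho$ is continuous and radial, {\bf (ii)} follows. \qed

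\bigskip\noindent
{\bf Proof of Lemma \ref{lemdiscs}.} For $r<\|u\|$, we have $H(u,r)\le\tP(Z_1\le r-\|u\|)<1/2$. If $\alpha\ge1/2$, this would give $g_*\le f$, hence $g_*=f$, contrary to Theorem \ref{thmmre}. So $\alpha<1/2$.

As $s\to\infty$, $\|se_1+Z\|-s\to Z_1$, whose distribution is symmetric with an interval as its support. Hence $\rho(se_1)-s\to-\delta$, where $\delta>0$ and $\tP(Z_1\le-\delta)=\alpha$. By Lemma \ref{lemrho}, for large $r$, $E_r$ is a centered disc of radius $s_r\le r+K$, with $s_r-r\to\delta$. Since $\PP(\|Z\|>\delta)>0$, we can choose $\delta<t_1<t_2$ with $\PP(\|Z\|>t_2)>0$. Take $r_2$ so large that $\delta/2\le s_r-r\le t_1$ for $r\ge r_2$.

The area of the intersection of two discs decreases with the distance $t$ between their centers, at a rate equal to the length of the common chord. So $\nabla W_r(z)=2\,\ell_r(\|z\|)\,z/\|z\|$, where
\[
\ell_r(t)^2=\Big\{1-\frac{(s_r-r)^2}{t^2}\Big\}\big\{(s_r+r)^2-t^2\big\}\qquad\text{for }s_r-r<t<s_r+r,
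\]
and $\ell_r(t)=0$ otherwise. As $\ell_r$ is continuous and at most $2r$, this proves {\bf (i)}.

By spherical symmetry, the identities in {\bf (ii)} hold with $j_r=\tE[\|Z\|\,\ell_r(\|Z\|)]\lesssim r^2$. For $t_2\le t\le r$, we have $\ell_r(t)^2\ge3r^2(1-t_1^2/t_2^2)$. Hence $j_r\gtrsim r\{m(r)-m(t_2)\}\gtrsim r\,m(r)$, after enlarging $r_2$.

For {\bf (iii)}, take $\tau\le\tau_0=\min(\delta/8,1/2)$. The supremum in {\bf (iii)} vanishes when $\|Z\|<\delta/4$. Otherwise, it is at most
\[
\tau\sup_{\|h\|\le\tau}\|\nabla W_r(Z+h)-\nabla W_r(Z)\|\le2\tau\,V_r(\|Z\|)+\frac{8r\tau^2}{\|Z\|},
\]
where $V_r(t)$ is the total variation of $\ell_r$ on $[t-\tau,t+\tau]$. The function $\ell_r^2$ is concave on its support, so $\ell_r$ has total variation at most $4r$, and $\int V_r(t)\,dt\le8r\tau$. Finally, since $p$ is non-increasing, the density of $\|Z\|$ under $\tP$ is bounded on $[\delta/4,\infty)$. Taking expectations gives {\bf (iii)}. \qed

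\small
\section*{References}

\noindent Aitchison, J. (1975). Goodness of prediction fit. {\it Biometrika}, {\bf 62}, 547--554.

\medskip\noindent Anderson, T.W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\it Proceedings of the American Mathematical Society}, {\bf 6}, 170--176.

\medskip\noindent Bhagwat, P. \& Marchand, \'E. (2022). Predictive density estimators with integrated $L_1$ loss. arXiv:2210.00972.

\medskip\noindent Blyth, C.R. (1951). On minimax statistical decision procedures and their admissibility. {\it Annals of Mathematical Statistics}, {\bf 22}, 22--42.

\medskip\noindent Brown, L.D. (1966). On the admissibility of invariant estimators of one or more location parameters. {\it Annals of Mathematical Statistics}, {\bf 37}, 1087--1136.

\medskip\noindent Brown, L.D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. {\it Annals of Mathematical Statistics}, {\bf 42}, 855--903.

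\medskip\noindent Brown, L.D., George, E.I. \& Xu, X. (2008). Admissible predictive density estimation. {\it Annals of Statistics}, {\bf 36}, 1156--1170.

\medskip\noindent Dhaene, J., Tsanakas, A., Valdez, E.A. \& Vanduffel, S. (2012). Optimal capital allocation principles. {\it Journal of Risk and Insurance}, {\bf 79}, 1--28.

\medskip\noindent George, E.I., Liang, F. \& Xu, X. (2006). Improved minimax predictive densities under Kullback-Leibler loss. {\it Annals of Statistics}, {\bf 34}, 78--91.

\medskip\noindent Karlin, S. (1958). Admissibility for estimation with quadratic loss. {\it Annals of Mathematical Statistics}, {\bf 29}, 406--436.

\medskip\noindent Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. {\it Annals of Mathematical Statistics}, {\bf 28}, 573--601.

\medskip\noindent Komaki, F. (2001). A shrinkage predictive distribution for multivariate normal observables. {\it Biometrika}, {\bf 88}, 859--864.

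\medskip\noindent Kubokawa, T., Marchand, \'E. \& Strawderman, W.E. (2017). On predictive density estimation for location families under integrated absolute error loss. {\it Bernoulli}, {\bf 23}, 3197--3212.

\medskip\noindent Nogales, A.G. (2021). On Bayesian estimation of densities and sampling distributions: The posterior predictive distribution as the Bayes estimator. {\it Statistica Neerlandica}, {\bf 76}, 236--250.

\medskip\noindent Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. {\it Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, {\bf 1}, 197--206.

\medskip\noindent Takanashi, K. \& McAlinn, K. (2026). An entropy-energy identity for predictive Kullback-Leibler regret in infinitely divisible location models. arXiv:2605.27253.

\end{document}
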